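\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\forb}{{\rm Forb}}
\newcommand{\ed}{{\it ed}}
\newcommand{\x}{{\bf x}}
\newcommand{\one}{{\bf 1}}
\newcommand{\mk}{{\bf M}_K}

\title[Edit distance, circular-arc graphs and unions of cycles]{The edit distance function for proper circular-arc graphs and for unions of cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The edit distance function of $\forb(H)$ measures how many edges must be added or deleted, in the worst case, to remove every induced copy of $H$ from a graph of density $p$. The clique spectrum of $H$ gives an explicit upper bound for it. Martin showed that this bound is exact for cycles on at most $9$ vertices, and later authors obtained partial results for longer cycles, their powers, and paths.

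We prove that the bound is exact for all $p\le1/2$ whenever $H$ is a proper circular-arc graph. We also prove that, among the graphs of maximum degree at most two, the bound is exact for all $p$ if and only if $H$ is not a disjoint union of two or more triangles. Finally, we show that the bound can fail for powers of cycles when $p>1/2$, and we find the correct asymptotic value in that range.
\end{abstract}
\maketitle

\section{Introduction}

Extremal questions about the edit distance from a hereditary property were raised by Axenovich, K\'ezdy and Martin~\cite{AKM} and by Alon and Stav~\cite{AS}. Balogh and Martin~\cite{BM} refined them by prescribing the edge density.

\subsection{The edit distance function}
Let $H$ be a graph with at least two vertices, and let $\forb(H)$ be the class of graphs with no induced copy of $H$. Write ${\rm dist}(G,\forb(H))$ for the least number of edge additions and deletions that move $G$ into this class. The \emph{edit distance function} of $\forb(H)$ is
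$$ \ed_H(p)=\lim_{N\to\infty}\max\left\{{\rm dist}(G,\forb(H)) : |V(G)|=N,\ |E(G)|=\left\lfloor p\tbinom N2\right\rfloor\right\}\Big/\tbinom N2 . $$
The limit exists and is continuous on $[0,1]$, see~\cite{BM}, so we consider only $0<p<1$.

Let $c_j=c_j(H)$ be the least $s$ such that $V(H)$ can be partitioned into $j$ independent sets and $s$ cliques, empty parts being allowed. Thus $c_j\ge1$ if and only if $j<\chi(H)$. These numbers describe the \emph{clique spectrum} of $H$. They give the bound $\ed_H(p)\le\gamma_H(p)$ of~\cite{M}, where
\begin{equation}\label{eq:gamma}
 \frac1{\gamma_H(p)}=\max_{0\le j<\chi(H)}\left\{\frac jp+\frac{c_j-1}{1-p}\right\}.
\end{equation}

\subsection{Main results}
Martin~\cite{M} proved that $\ed_{C_h}=\gamma_{C_h}$ for $h\le9$, and for $h=10$ when $p\ge1/7$. As recorded there, the case $h=4$ is due to Marchant and Thomason~\cite{MT}, and Marchant also obtained $h=5,7$. Peck~\cite{P} settled all odd cycles, and even cycles for $p\ge1/\lceil h/3\rceil$. Berikkyzy, Martin and Peck~\cite{BMP} proved equality for the power $C_h^t$ when $h\ge2t(t+1)+1$, provided that $(t+1)\nmid h$ or $p\ge1/\lceil h/(2t+1)\rceil$. Kathapurkar and Mycroft~\cite{KM} lowered the last threshold to $O_t(h^{-2})$ for $h\geq 4t(2t+1)$, and completed $C_{10}$ and $C_{12}$. Hu, Shi and Wei~\cite{HSW} treated cycles of length at least $9$ with a short chord, and the path $P_h$ for $p\ge1/\lceil(h-1)/3\rceil$.

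All of these graphs are \emph{proper circular-arc graphs}: intersection graphs of arcs of a circle, none of which contains another. So is every unit interval graph. Our first theorem covers the entire class, with no lower bound on $p$.

\begin{thm}\label{thm:arc}
If $H$ is a proper circular-arc graph, then
$$ \ed_H(p)=\gamma_H(p)\qquad\text{for all } p\in(0,1/2]. $$
If, in addition, $j+c_j\le c_0$ for all $j<\chi(H)$, then equality holds for all $p\in(0,1)$.
\end{thm}

A disjoint union of cycles is usually not a circular-arc graph. Our second theorem treats such unions at every density.

\begin{thm}\label{thm:two}
Let $H$ have maximum degree at most $2$. Unless $H=sK_3$ with $s\ge2$,
$$ \ed_H(p)=\gamma_H(p)\qquad\text{for all } p\in(0,1). $$
If $H=sK_3$ with $s\ge2$, then $\ed_H(p)=\gamma_H(p)$ for $p\le1/2$, while for $p>1/2$,
\begin{equation}\label{eq:triangles}
 \frac1{\ed_H(p)}=\frac{s-2}{1-p}+\frac1{\ed_{K_{3,3}}(1-p)} .
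\end{equation}
\end{thm}

The exception is necessary. Marchant and Thomason~\cite{MT} showed that $\ed_{K_{3,3}}$ is smaller than $\gamma_{K_{3,3}}$ at some densities near $0$, so by~\eqref{eq:triangles} we have $\ed_{sK_3}\ne\gamma_{sK_3}$ for every $s\ge2$. In all other cases the answer is explicit, because $c_j$ is additive over components and
\begin{equation}\label{eq:values}
 (c_0,c_1,c_2)=\begin{cases}
 (1,\,1,\,1)&\text{for }K_3,\\
 (\lceil h/2\rceil,\,\lceil h/3\rceil,\,h\bmod2)&\text{for }C_h,\ h\ge4,\\
 (\lceil h/2\rceil,\,\lceil(h-1)/3\rceil,\,0)&\text{for }P_h .
 \end{cases}
\end{equation}

In particular, the lower bounds on $p$ in the earlier results quoted above can all be removed. It is natural to ask whether the restriction $p\le1/2$ in Theorem~\ref{thm:arc} can be removed too. It cannot, even for powers of cycles, and the hypothesis $h\ge2t(t+1)+1$ of~\cite{BMP} is best possible for $t\geq4$.

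\begin{thm}\label{thm:powers}
Let $H=C_h^t$.
\begin{enumerate}
\item If $t\ge4$ and $h=2t(t+1)$, then $\ed_H(p)<\gamma_H(p)$ for all $p>1/2$ sufficiently close to $1/2$.
\item Fix $p\in[1/2,1)$. As $h/t\to\infty$, uniformly in $t\ge1$,
$$ \ed_H(p)=(1+o(1))\,\frac{1-p}{\max\left\{\frac h{t+1},\ t+\frac h{2t+1}\right\}} . $$
If also $h/t^2\to0$, then $\gamma_H(p)/\ed_H(p)\to p/(1-p)$.
\end{enumerate}
\end{thm}

Section~\ref{sec:defs} uses symmetrization to reduce the problem to one about vertex-weighted graphs. Section~\ref{sec:gray} finds cycles and paths in those graphs. Theorems~\ref{thm:arc}, \ref{thm:two} and~\ref{thm:powers} are proved in Sections~\ref{sec:arc}, \ref{sec:two} and~\ref{sec:powers}. Section~\ref{sec:conc} discusses the limits of the results.

\section{Development of the proofs}\label{sec:defs}

\subsection{Notation}
We write $|G|$ for the order of $G$, and $G_1+G_2$ for a disjoint union. The path $P_n$ has $n$ vertices, and a \emph{linear forest} is a disjoint union of paths. For $n\ge4$, the graph $\widetilde C_n$ is $C_n$ with one chord between vertices at distance two, and $\widetilde C_3=K_3$. Subgraphs need not be induced. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$, and $W(v)$ is the set of vertices outside $N[v]$.

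\subsection{Colored regularity graphs}
A \emph{colored regularity graph} (CRG) is a complete graph $K$ whose vertices are white or black and whose edges are white, gray or black. We write $H\mapsto K$ if there is a map $V(H)\to V(K)$ that sends each edge to a black vertex or to a black or gray edge, and each non-edge to a white vertex or to a white or gray edge.

The matrix $\mk(p)$ has entry $p$ for white, $1-p$ for black and $0$ for gray, with the vertex colors on the diagonal. Put
$$ g_K(p)=\min\{\x^T\mk(p)\x : \x\ge{\bf 0},\ \x^T\one=1\}. $$
A CRG is a \emph{$p$-core} if deleting any vertices increases $g_K(p)$. We use the following facts, which are collected in~\cite{M}.

\begin{thm}[\cite{AS,BM,MT,M}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item $\ed_H(p)=\min\{g_K(p):H\not\mapsto K\}$, and a $p$-core attains the minimum.
\item All edges of a $p$-core are gray, except that white edges may join black vertices if $p<1/2$, and black edges may join white vertices if $p>1/2$. Its optimal vector $\x$ is positive and satisfies $\mk(p)\x=g_K(p)\one$.
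\item If $K$ is partitioned into CRGs $K^{(i)}$ with only gray edges between them, then $1/g_K=\sum_i1/g_{K^{(i)}}$.
\item The function $\ed_H$ is concave, $\ed_H(1/2)=\gamma_H(1/2)$, and $\ed_H(p)=\ed_{\overline H}(1-p)$.
\end{enumerate}
\end{thm}

Let $K(j,s)$ have $j$ white vertices, $s$ black vertices and only gray edges. Then $H\mapsto K(j,s)$ if and only if $s\ge c_j$. So $\gamma_H$ is the minimum in (1) restricted to CRGs with only gray edges. By (4),
\begin{equation}\label{eq:concave}
 \ed_H(p)\ge2(1-p)\,\ed_H(1/2)=\frac{1-p}{\max_{j<\chi(H)}(j+c_j-1)}\qquad\text{for }p\ge1/2 .
\end{equation}

\subsection{Symmetrization}
The equation in Theorem~\ref{thm:known}(2) comes from the symmetrization method of Sidorenko~\cite{S}. We rescale it and keep only an inequality, which has the advantage of surviving the deletion of vertices.

For $\lambda\ge1$, a \emph{$\lambda$-graph} is a finite graph $F$ with positive vertex weights $z$ such that
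$$ z(W(v))\le\lambda(1-z(v))\qquad\text{for all }v\in V(F). $$
Here the weight of a set or subgraph is the sum of the weights of its vertices. We always write $Z=z(F)$. Induced subgraphs of $\lambda$-graphs are $\lambda$-graphs. Every weight is at most $1$, so $|F|\ge Z$. Moreover,
\begin{equation}\label{eq:nbhd}
 z(N[v])\ge Z-\lambda(1-z(v)),\qquad z(N[u]\cap N[v])\ge Z-\lambda(2-z(u)-z(v)).
\end{equation}

A graph $Q$ is an \emph{$a$-template} of $H$ if $V(H)$ can be partitioned into $a$ independent sets and cliques $V_q$, $q\in V(Q)$, so that no edge joins $V_q$ to $V_{q'}$ when $q,q'$ are distinct and nonadjacent. Again, parts may be empty.

\begin{lem}\label{lem:reduce}
Suppose that $p\le1/2$ and $\ed_H(p)<\gamma_H(p)$, and put $\lambda=(1-p)/p$. Then there are an integer $0\le a<\chi(H)$ and a $\lambda$-graph $F$ that contains no $a$-template of $H$ and satisfies
\begin{equation}\label{eq:large}
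 Z>j\lambda+c_{a+j}-1\qquad\text{for }0\le j<\chi(H)-a .
\end{equation}
\end{lem}

\begin{proof}
Take a $p$-core $K$ with $H\not\mapsto K$ and $g=g_K(p)<\gamma_H(p)$. Let $a$ be its number of white vertices, and let $F$ be the graph of gray edges on its black vertices. The other edges between black vertices are white, and all edges at white vertices are gray. Hence $a<\chi(H)$ and $F$ contains no $a$-template.

Put $z=(1-p)\x/g$. The equation $\mk(p)\x=g\one$ gives $z(v)=\lambda$ at a white vertex and $z(W(v))=\lambda(1-z(v))$ at a vertex of $F$. Thus $F$ is a $\lambda$-graph and $a\lambda+Z=(1-p)/g$. Now~\eqref{eq:large} follows from~\eqref{eq:gamma}.
\end{proof}

\section{Gray cycles and paths}\label{sec:gray}

Throughout this section $F$ is a $\lambda$-graph. We use two classical results. A $2$-connected graph of order $n$ and minimum degree $\delta$ has a cycle of length at least $\min\{n,2\delta\}$ (Dirac~\cite{D}). A graph of order $n\ge3$ and minimum degree at least $n/2$ either is $K_{n/2,n/2}$ or has cycles of all lengths from $3$ to $n$ (Dirac~\cite{D} and Bondy~\cite{B}).

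\subsection{One cycle}
The set $X$ in the next proof is the one provided by a theorem of Favaron~\cite{F}, applied to the complement of $F$.

\begin{lem}\label{lem:dense}
If $n\ge3$, $Z>n-1$ and $Z>2\lambda$, then $F$ contains $\widetilde C_n$.
\end{lem}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. If $\lambda>k$, then multiplying all weights by $k/\lambda$ gives a $k$-graph of weight greater than $2k\ge n-1$. So we may assume that $\lambda\le k$.

Choose $X\subseteq V(F)$ to maximize $(k-\frac12)|X|$ minus the number of non-edges inside $X$. Then $|W(v)\cap X|\le k-1$ for $v\in X$, and $|W(v)\cap X|\ge k$ for $v\notin X$. Double counting gives
\begin{equation}\label{eq:fav}
 \lambda(|X|-z(X))\ge\sum_{v\in X}z(W(v))\ge k(Z-z(X))+\sum_{v\in X}z(v)\,|W(v)\cap X| .
\end{equation}
Hence $|X|\ge Z$, and so $|X|\ge n$. Any $n$ vertices of $X$ induce a graph of minimum degree at least $n-k\ge n/2$. For $n=3$ this is a triangle, so let $n\ge4$.

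We can choose these $n$ vertices so that they do not induce $K_{k,k}$. This needs proof only if $n=2k$. If $|X|>2k$, then $F[X]$ has minimum degree greater than $|X|/2$, so it has a triangle, which we include. If $F[X]=K_{k,k}$, then~\eqref{eq:fav} gives $2k\lambda\ge kZ+(\lambda-1)z(X)$, contrary to $Z>2\lambda$.

The chosen graph therefore has a cycle of length $n-1$. Its remaining vertex has at least $n/2$ neighbors on that cycle, and two of them are consecutive. This gives $\widetilde C_n$.
\end{proof}

When $Z\le2\lambda$, two vertices need not have a common neighbor. We count edges at the neighborhood of a heaviest vertex, as was done for $4$-cycles in~\cite{M} and for $K_{2,t}$ in~\cite{MM}. Nikiforov~\cite{N} similarly used paths with both ends in a neighborhood to study graphs without an even cycle.

\begin{lem}\label{lem:cycle}
Let $n\ge3$, $Z>n-1$ and $Z>\lambda+\lceil n/2\rceil-1$. Then any heaviest vertex $u$ of $F$ lies on a cycle of length $n$ or $n+1$.
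\end{lem}

\begin{proof}
Put $k=\lceil n/2\rceil-1\geq1$ and $\ell=n-k-2$, so that $k-1\le\ell\le k$. Put $\sigma=Z-\lambda>k$, $\zeta=z(u)$, $U=N(u)$ and $W=W(u)$. Let $G$ be obtained from $F-u$ by deleting the edges inside $W$.

It suffices to find a path in $G$ with at least $n-1$ vertices and both ends in $U$. Indeed, $W$ is independent in $G$, so the $(n-1)$st or the $n$th vertex of that path is in $U$. The initial segment ending there closes into a cycle through $u$.

For $X\subseteq U\cup W$ and $Y\subseteq U$, which may overlap, define
$$ e(X,Y)=\sum_{y\in Y}z(N_G(y)\cap X), $$
$$ f(X,Y)=e(X,Y)-(k-1)\zeta|Y|-\ell\,z(X\cap U)-k\,z(X\cap W). $$
By~\eqref{eq:nbhd}, each $y\in U$ has $z(N_G(y))\ge\sigma+(\lambda-1)z(y)-\zeta$. Using $z(W)\le\lambda(1-\zeta)$ and $|U|\ge z(U)/\zeta$, we obtain
\begin{align*}
 f(U\cup W,U)&\ge(\sigma-k\zeta)|U|+(\lambda-1-\ell)z(U)-k\lambda(1-\zeta)\\
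 &\ge(\sigma/\zeta+\lambda-n+1)\,z(U)-k\lambda(1-\zeta).
\end{align*}
Since $Z>n-1$, the coefficient of $z(U)$ in the last line exceeds $\sigma(1-\zeta)/\zeta$. Also $z(U)\ge\sigma+(\lambda-1)\zeta>\lambda\zeta$. Therefore $f(U\cup W,U)>0$.

Choose $X,Y$ with $f(X,Y)>0$ and $|X|+|Y|$ minimum, and put $D=X\cup Y$. Clearly $Y\neq\emptyset$. Minimality gives the following.
\begin{itemize}
\item Each vertex of $Y$ has at least $k$ neighbors in $X$.
\item Each vertex of $X\cap U$ has at least $\ell+1\ge k$ neighbors in $Y$.
\item Each vertex of $X\cap W$ has at least $k+1$ neighbors in $Y$.
\item $G[D]$ is connected, because $f$ is additive over its components.
\end{itemize}

Suppose that $|D|\le n-2$. Then $e(X,Y)$ is at most $(n-3)\min\{\zeta|Y|,z(X)\}$. Since $n-3=(k-1)+\ell$, this is at most $(k-1)\zeta|Y|+\ell z(X)$. So $f(X,Y)\le0$, a contradiction. Hence $|D|\ge n-1$.

Add $u$ to $G[D]$, joined to $D\cap U$. The list above shows that $|D\cap U|\ge k+1$ and that the resulting graph has minimum degree at least $k+1\ge2$. It is $2$-connected: deleting $u$ leaves $G[D]$, and after any other deletion every vertex is within distance two of $u$. By Dirac's theorem it has a cycle of length at least $\min\{|D|+1,2k+2\}\ge n$. Delete one vertex from this cycle, choosing a vertex outside $U$ if there is one, and choosing $u$ if possible. What remains is the required path.
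\end{proof}

\subsection{Disjoint cycles and paths}
The \emph{mean weight} of a pair $u,v$ is $(z(u)+z(v))/2$. Let $\eta(F)$ be the largest mean weight of an edge of $F$, or $0$ if there is no edge. If $Q$ is a disjoint union of $\kappa$ cycles and some paths of even order, put
$$ \beta_Q(\mu)=\kappa+(|Q|-\kappa)\mu,\qquad \nu(Q)=\beta_Q(1/2)=\frac{|Q|+\kappa}2 . $$
Both quantities are additive over components.

\begin{lem}\label{lem:pack}
Let $Q$ be a nonempty disjoint union of cycles and paths of even order. Suppose that $Z>|Q|-1$ and $Z>\lambda+\nu(Q)-1$. Then $F$ has a subgraph $R$, obtained from $Q$ by lengthening some of its cycles (possibly none) by one vertex each, such that:
\begin{enumerate}
\item[(a)] $z(R)\le\beta_Q(\mu)$ whenever $\max\{1/2,\eta(F)\}\le\mu\le1$;
\item[(b)] each path component of $R$ has an end $u$ such that the vertices of $F$ strictly heavier than $u$ have total weight at most $\nu(Q)-1$.
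\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of components. Linear interpolation between the two hypotheses gives
\begin{equation}\label{eq:line}
 Z-2\lambda(1-\mu)>\beta_Q(\mu)-1\qquad\text{for }1/2\le\mu\le1 .
\end{equation}
Write $Q=Q_1+Q'$, where $Q_1$ is a component of least order. Put $m=|Q_1|$ and $r=\lceil m/2\rceil$, so that $r\le\nu(Q_1)\le m$.

We make two observations. First, if $z(S)\le\nu(Q_1)$, then induction applies to $Q'$ in $F-S$. It gives a subgraph $R'$ whose paths satisfy (b) for $Q$ and $F$. (If $Q'$ is empty, so is $R'$.) Second, any copy of $Q_1$ itself has weight at most $m\eta(F)$. This is at most $\beta_{Q_1}(\mu)$ for $\mu$ as in (a).

If $m\ge3$, let $A=\{v_1,\dots,v_{r-2}\}$ consist of $r-2$ heaviest vertices of $F$, in nonincreasing order of weight.

\medskip\noindent\emph{Case 1: $m\ge3$ and $\eta(F-A)\le1/2$.}
Suppose first that $Q'$ is nonempty. Then $|Q'|\geq\nu(Q')\ge r$, so Lemma~\ref{lem:cycle} applies to $F-A$ with $n=m$. It gives a cycle of length $m$ or $m+1$ through a heaviest vertex $u$ of $F-A$. If $Q_1$ is a cycle, let $R_1$ be this cycle. Otherwise let $R_1$ be an $m$-vertex subpath starting at $u$. All edges of $R_1$ have mean weight at most $1/2$, so $z(R_1)\le\nu(Q_1)$. Only vertices of $A$ can be heavier than $u$. The first observation, with $S=V(R_1)$, now gives $R=R_1+R'$ as required.

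If $Q'$ is empty, apply Lemma~\ref{lem:cycle} to $F$ itself and choose $R=R_1$ in the same way. We need only check (a) when $R$ is a cycle of length $m+1$. At most $2(r-2)$ of its edges meet $A$, so at least two have mean weight at most $1/2$. Summing the mean weights of its edges gives $z(R)\le1+(m-1)\mu=\beta_Q(\mu)$.

\medskip\noindent\emph{Case 2: $m=2$, or $m\ge3$ and $\eta(F-A)>1/2$.}
If $m$ is even, extend the list to $r$ heaviest vertices $v_1,\dots,v_r$. If $m$ is odd, let $v_{r-1}v_r$ be an edge of $F-A$ of largest mean weight. In either case, label so that $z(v_1)\ge\dots\ge z(v_r)$. Put $S=\{v_1,\dots,v_r\}$ and find $R'$ in $F-S$ by the first observation. We shall complete $S$ to a copy of $Q_1$ that avoids $R'$.

Let $\mu$ be the mean weight of two distinct vertices of $S$. Then $\mu\ge\eta(F-A)>1/2$, so $z(R')\le\beta_{Q'}(\mu)$. By~\eqref{eq:nbhd} and~\eqref{eq:line}, the part of their common closed neighborhood outside $R'$ has weight greater than
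\begin{equation}\label{eq:avail}
 \beta_{Q_1}(\mu)-1\ge(2r-2+\epsilon)\mu ,
\end{equation}
where $\epsilon=1$ if $Q_1$ is an even cycle and $\epsilon=0$ otherwise.

For certain pairs in $S$ we now choose distinct common neighbors outside $S\cup V(R')$, which we call connectors. If $Q_1$ is a cycle, we begin with the pair $v_r,v_1$. If its mean weight is $\mu$, then $z(S)\le2\mu+r-2\le(2r-2)\mu$, so a connector exists by~\eqref{eq:avail}.

Next we treat the pairs $v_{j-1},v_j$ for $j=r,r-1,\dots,2$, omitting $j=r$ if $m$ is odd. Let $\mu$ be the mean weight of the current pair. The vertices $v_1,\dots,v_j$ weigh at most $j-2+2\mu\le(2j-2)\mu$ in total. The other vertices to be avoided are $v_{j+1},\dots,v_r$ and the $r-j+\epsilon$ earlier connectors. Their average weight is at most $\mu$. Indeed, if $m$ is odd and $j=r-1$, then they are $v_r$ and its connector, which form an edge of $F-A$. In every other case $v_1,\dots,v_j$ are $j$ heaviest vertices of $F$. So the total weight to be avoided is at most $(2r-2+\epsilon)\mu$, and a connector exists by~\eqref{eq:avail}.

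If $Q_1$ is a cycle, we have built a copy of it. If $Q_1$ is a path, we have a path with $2r-1$ vertices from $v_r$ to $v_1$. Take $\mu=(1+z(v_1))/2\geq\max\{1/2,\eta(F)\}$. By~\eqref{eq:nbhd}, \eqref{eq:line} and (a) for $R'$, the part of $N[v_1]$ outside $R'$ has weight greater than
$$ 2r\mu-1=r-1+rz(v_1)\ge(2r-1)z(v_1). $$
So the path can be extended at $v_1$, and its end $v_r$ satisfies (b). In both cases (a) follows from the second observation.
\end{proof}

\begin{cor}\label{cor:forest}
If $Z>n-1$ and $Z>\lambda+\nu-1$, then $F$ contains every linear forest with $n$ vertices and matching number at most $\nu$.
\end{cor}

\begin{proof}
Delete one end from each component of odd order, and embed the remaining paths by Lemma~\ref{lem:pack}. Let $u$ be an end given by (b), and let $T$ be the set of its neighbors that are heavier than $u$. With $\sigma=Z-\lambda$ we have $z(T)\le\nu-1<\sigma$, and by~\eqref{eq:nbhd},
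$$ \sigma+\lambda z(u)\le z(T)+(|N[u]|-|T|)\,z(u). $$
Hence $|N[u]|\ge|T|+\lambda+(\sigma-z(T))/z(u)\ge Z>n-1$. We can therefore restore the deleted ends greedily at these vertices. Isolated vertices are placed last, using $|F|\ge n$.
\end{proof}

\section{$\forb(H)$, $H$ a proper circular-arc graph}\label{sec:arc}

Let $H$ be a proper circular-arc graph with $h$ vertices, chromatic number $\chi$ and clique number $\omega$. Label its arcs by $\mathbb Z/h\mathbb Z$ in the cyclic order of their initial points, and represent vertices by integers. Let $\rho(x)$ be the last index, going forward from $x$, whose initial point lies in arc $x$. Since no arc contains another, $\rho:\mathbb Z\to\mathbb Z$ is nondecreasing. It satisfies $x\le\rho(x)<x+h$ and $\rho(x+h)=\rho(x)+h$. Two vertices are adjacent exactly when they have representatives with $x<y\le\rho(x)$.

Intervals below are intervals of integers. The \emph{block} $B(x)=[x,\rho(x)]$ is a clique, so $\rho(x)\le x+\omega-1$. The following observation is standard.

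\begin{lem}\label{lem:helly}
If $\rho(\rho(\rho(x)))<x+h$ for all $x$, then every clique lies in a block.
\end{lem}

\begin{proof}
Given a clique $C$, choose representatives $x\le y\le\rho(x)$ of vertices of $C$ so that $[x,y]$ contains as many vertices of $C$ as possible. Suppose that $w\in C$ and $y<w<x+h$. By maximality, neither $y\le\rho(w-h)$ nor $w\le\rho(x)$. As $w$ is adjacent to $y$ and $x$, we get $w\le\rho(y)$ and $x+h\le\rho(w)$, contrary to the hypothesis.
\end{proof}

The next lemma extends the partitions of powers of cycles used in~\cite{BMP}. Its greedy step is a circular version of the one used for chordal graphs by Hell, Klein, Nogueira and Protti~\cite{HKNP}. The main difficulty is the place where the greedy procedure returns to its starting point.

\begin{lem}\label{lem:templates}
Let $0\le a<\chi$ and $n=c_a$.
\begin{enumerate}
\item[(i)] If $\chi\ge a+3$, then $\widetilde C_{\max\{n,3\}}$ is an $a$-template of $H$.
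\item[(ii)] If $\chi=a+2$, then either some $n$-vertex linear forest with matching number at most $c_{a+1}$ is an $a$-template, or $3\le n\le2c_{a+1}$ and both $C_n$ and $C_{n+1}$ are $a$-templates.
\item[(iii)] If $\chi=a+1$, then the edgeless graph $\overline{K_n}$ is an $a$-template.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Small cases.} Since $K_n$ is always an $a$-template, we may assume that $n\ge4$ in (i), $n\ge3$ in (ii) and $n\ge2$ in (iii). In (iii), let $S$ be a smallest class of a proper $(a+1)$-coloring. If $|S|\le n$, its single vertices serve as the cliques, so assume that $|S|>n$.

Suppose that $\rho(\rho(\rho(x)))\ge x+h$ for some $x$. Then three blocks cover $H$, which excludes (i). The blocks $B(x)$ and $B(\rho(x))$ leave at most $\omega-2$ vertices uncovered, which gives $n\le2$ in (ii). Finally, $h\le3(\omega-1)$, which gives $|S|\le2$ in (iii). All three are impossible. So by Lemma~\ref{lem:helly}, every clique lies in a block.

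\medskip\noindent\emph{The greedy partition.}
Call $v$ \emph{good} if the union of $B(v)$ and some $n-1$ further blocks meets every $K_{a+1}$ in $H$. A good $v$ exists by the definition of $n$. Fix one, and let $L=(\rho(v),v+h)$. By monotonicity of $\rho$, vertices $x<y$ of $L$ are adjacent if and only if $y\le\rho(x)$. The earlier neighbors in $L$ of any vertex thus form a clique. Coloring from left to right shows that every $K_{a+1}$-free subset of $L$ is $a$-colorable.

Put $v_1=v$. Given $v_i$, let $v_{i+1}$ be the least $y<v+h$ with
$$ \rho(v_i)<y-a\quad\text{and}\quad y\le\rho(y-a), $$
and stop if there is none. This gives $v_1<\dots<v_m$. Let $w_i=\min\{\rho(v_i),v+h-1\}$ and $I_i=[v_i,w_i]$. Call the intervals between cyclically consecutive $I_i$ \emph{gaps}. The gaps lie in $L$, no edge joins two of them, and by construction none contains a $K_{a+1}$. Their union is therefore $a$-colorable, and $m\ge n$.

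On the other hand, the sets $[v_i-a,v_i]$, $2\le i\le m$, are disjoint copies of $K_{a+1}$ in $L$ with no edges between them. No block meets two of them, and $B(v)$ meets none. As $v$ is good, $m=n$.

Extend the notation periodically, by $v_{i+n}=v_i+h$ and $w_{i+n}=w_i+h$. Congruences of indices are modulo $n$. We have
\begin{equation}\label{eq:step}
 w_i=\rho(v_i)\le v_{i+1}-a-1\qquad\text{for }i\not\equiv0 .
\end{equation}
For $i<j$, say that $I_i$ \emph{reaches} $I_j$ if $v_j\le\rho(w_i)$. Every edge between two of our cliques arises in this way. If $I_i$ reaches $I_j$ and $i<l<j$, then $v_{l+1}\le\rho(v_l)$, so $l\equiv0$ by~\eqref{eq:step}. Apart from consecutive cliques, the only possibility, up to periodicity, is that $I_{n-1}$ reaches $I_{n+1}$. This proves (i).

If $I_{n-1}$ reaches $I_{n+1}$, then $B(w_{n-1})$ has at least $a+3$ vertices by~\eqref{eq:step}. So this does not happen in (ii) or (iii).

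\medskip\noindent\emph{Moving the starting point.}
Call an index $i$ \emph{active} if $I_i$ reaches $I_{i+1}$. Call an integer $y$ \emph{full} if $y\le\rho(y-a-1)$; in that case $[y-a-1,y]$ is a $K_{a+2}$. By~\eqref{eq:step}, if $i\not\equiv0$ is active, then $v_{i+1}$ is full. We claim that
\begin{equation}\label{eq:shift}
 \text{if the index $n$ is active and $v$ is not full, then $v+1$ is good.}
\end{equation}
Indeed, $\rho(v+h-a-1)<v+h\le\rho(w_n)$, so the last gap has at most $a-1$ vertices. The blocks $B(v+1),B(v_2),\dots,B(v_n)$ leave uncovered only vertices of gaps and possibly $v$. If $v$ is uncovered, then $\rho(v_n)<v+h$, so all its uncovered neighbors are in the last gap. Hence no $K_{a+1}$ is left, which proves~\eqref{eq:shift}.

\medskip\noindent\emph{Proof of (ii).}
Let $Q$ be the graph on $\mathbb Z/n\mathbb Z$ with an edge $\{i,i+1\}$ for each active $i$. It is an $a$-template. If no integer is full, then $Q$ has at most one edge, and we are done because $c_{a+1}\ge1$. Otherwise, apply~\eqref{eq:shift} repeatedly, recomputing the partition each time, until $n$ is inactive or $v$ is full. Then $J_i=[v_{i+1}-a-1,v_{i+1}]$ is a $K_{a+2}$ for every active $i$.

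We have $\rho(v_i)<v_{i+2}-a-1$ for every $i$. For $i\not\equiv0$ this follows from~\eqref{eq:step}. For $i=0$, note that $\rho(v_0)<\rho(v_1)$, since otherwise $I_0\cup I_1$ would be a clique, contrary to $c_a=n$. Then apply~\eqref{eq:step} to $\rho(v_1)$.

Consequently a block meeting $J_i$ ends before $J_{i+2}$ begins. So every clique of $H$ meets at most two of $J_1,\dots,J_n$, and if it meets two, they are cyclically consecutive. Take a partition of $H$ into $a+1$ independent sets and $c_{a+1}$ cliques. For each active $i$, one of these cliques meets $J_i$. Hence $Q$ has a vertex cover of size at most $c_{a+1}$.

If $Q$ is a linear forest, we are done. Otherwise $Q=C_n$ and $n\le2c_{a+1}$. By $\omega\le a+2$ and~\eqref{eq:step}, we have $\rho(w_1)\le w_1+a+1\le v_2$ and $\rho(v_2)<v_3$. Splitting $I_2$ into $\{v_2\}$ and $I_2\setminus\{v_2\}$ therefore shows that $C_{n+1}$ is also an $a$-template.

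\medskip\noindent\emph{Proof of (iii).}
No integer is full, so only indices congruent to $n$ can be active. If $n$ is inactive for some good $v$, we are done. Otherwise, by~\eqref{eq:shift}, we may take $v\in S$ with $n$ active.

Let $s_1<\dots<s_n$ be the last $n$ representatives of vertices of $S$ before $s_{n+1}=v+h$. Since $|S|>n$, we have $s_1>v$. As $S$ is independent, $w_1<s_1$ and $\rho(s_i)<s_{i+1}$ for all $i\le n$. Since $n$ is active, $w_n>s_n$. Let $j\ge2$ be least with $w_j>s_j$, and consider the $n$ cliques
$$ I_1,\ \dots,\ I_{j-1},\quad [\min\{v_j,s_j\},\,s_j],\quad \{s_{j+1}\},\ \dots,\ \{s_n\}. $$
We have $\rho(w_{j-1})<v_j$ because $j-1$ is inactive, and $\rho(w_{j-1})\le\rho(s_{j-1})<s_j$. So none of these cliques reaches the next one in cyclic order, and there are no edges between them.

The uncovered vertices lie in $L$. Each interval of uncovered vertices either lies in an old gap or misses $S$. A $K_{a+1}$ in $L$ is an interval, because $\omega\le a+1$, and it must meet the color class $S$. Thus the uncovered vertices contain no $K_{a+1}$, and they are $a$-colorable.
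\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Suppose that $\ed_H(p)<\gamma_H(p)$ for some $p\le1/2$. Take $a$ and $F$ from Lemma~\ref{lem:reduce}, and let $n=c_a$. By~\eqref{eq:large}, $Z>n-1$.

If $\chi=a+1$, then $F$ contains $\overline{K_n}$ because $|F|\ge n$. If $\chi=a+2$, then $Z>\lambda+c_{a+1}-1$, so Corollary~\ref{cor:forest} or Lemma~\ref{lem:cycle} applies. If $\chi\ge a+3$, then $Z>2\lambda\ge2$, so Lemma~\ref{lem:dense} applies. In each case $F$ contains one of the templates of Lemma~\ref{lem:templates}, a contradiction.

Under the additional hypothesis, \eqref{eq:concave} gives $\ed_H(p)\ge(1-p)/(c_0-1)\ge\gamma_H(p)$ for $p\ge1/2$.
\end{proof}

\section{$\forb(H)$, $H$ of maximum degree at most two}\label{sec:two}

The values of $c_0$ and $c_2$ in~\eqref{eq:values} are clear. The lower bound on $c_1$ holds because the cliques must meet every edge, and each clique meets at most three edges. For the upper bound, cut $C_h$ into $\lceil h/3\rceil$ intervals of two or three vertices and put the first vertex of each into the independent set. In $P_h$, use the vertices $1,4,7,\dots$. In both cases no edges join the remaining cliques, so $\overline{K_{c_1}}$ is a $1$-template of $H$. Taking one vertex from each odd cycle shows that $\overline{K_{c_2}}$ is a $2$-template.

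\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $\ed_H(p)<\gamma_H(p)$.

\medskip\noindent\emph{The case $p\le1/2$.}
Take $a\le2$ and $F$ from Lemma~\ref{lem:reduce}. Since $|F|\ge Z>c_a-1$, the templates just described force $a=0$.

To each component $D$ of $H$ that is not complete we assign a graph $Q_D$ of order $m=c_0(D)\ge2$. Let $Q_D=P_m$ if $D=C_4$, or if $D$ is a path and $m$ is even. Let $Q_D=C_m$ otherwise. Cutting $D$ into intervals of one or two vertices shows that $Q_D$ is a $0$-template of $D$, and that $C_{m+1}$ is one too when $Q_D=C_m$.

Moreover, $\nu(Q_D)\le c_1(D)$. This is clear for $C_4$. For a longer cycle, $m\geq3$ and $c_1(D)\ge\lceil(2m-1)/3\rceil\ge(m+1)/2$. For a path, $c_1(D)\ge\lceil(2m-2)/3\rceil\ge\lceil m/2\rceil$.

Let $Q$ be the disjoint union of the graphs $Q_D$. If $Q$ is nonempty, then $\chi(H)\ge2$, and~\eqref{eq:large} allows us to apply Lemma~\ref{lem:pack}. By (a) with $\mu=1$, the resulting subgraph $R$ has $z(R)\le|Q|$. If $Q$ is empty, let $R$ be empty. The weight outside $R$ exceeds $c_0-|Q|-1$, so at least $c_0-|Q|$ vertices lie outside $R$. This is one vertex for each complete component of $H$. Hence $F$ contains a $0$-template, a contradiction.

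\medskip\noindent\emph{The case $p>1/2$.}
Let $n=c_0$, and let $K$ be a $p$-core with $H\not\mapsto K$ and $g_K(p)=\ed_H(p)$. Let $b$ be its number of black vertices and $K'$ the CRG on its white vertices. Since $g_K(p)<\gamma_H(p)$, there is a black edge in $K'$. Let $j$ be the largest order of a gray clique in $K'$. Then $j\le2$ and $b\le c_j-1\le n-1$.

All nonzero entries of ${\bf M}_{K'}(p)$ are at least $1-p$. By the Motzkin--Straus theorem~\cite{MS}, the sum of $\x(u)\x(v)$ over ordered gray pairs is at most $1-1/j$ for every probability vector $\x$ on $V(K')$. Hence $g_{K'}(p)\ge(1-p)/j$, and
$$ n-1<\frac{1-p}{g_K(p)}=b+\frac{1-p}{g_{K'}(p)}\le b+j . $$

Suppose that $b=n-1$, and partition $H$ into $n$ cliques. None of them embeds in $K'$, since the others could be sent to the black vertices. So $H=nK_3$ and $|K'|=2$. But then $g_K(p)\ge g_{K(2,n-1)}(p)\ge\gamma_H(p)$, a contradiction.

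Therefore $b=n-2$, $j=2$ and $c_2\ge n-1$. By~\eqref{eq:values}, $H=bK_3+H_0$, where $H_0=K_3+K_q$ for some $q\in\{1,2,3\}$. Since $H_0\not\mapsto K'$, we have
\begin{equation}\label{eq:last}
 \frac1{\ed_H(p)}\le\frac b{1-p}+\frac1{\ed_{H_0}(p)},\qquad\text{while}\qquad
 \frac1{\gamma_H(p)}=\frac b{1-p}+\frac1{\gamma_{H_0}(p)} .
\end{equation}
Thus $\ed_{H_0}(p)<\gamma_{H_0}(p)$. The complement of $H_0$ is $K_{q,3}$, and it is known from~\cite{M2} and~\cite{MM}, respectively, that
$$ \ed_{K_{1,3}}(x)=\min\left\{x,\frac{1-x}2\right\},\qquad \ed_{K_{2,3}}(x)=\min\left\{x(1-x),\frac{1-x}2\right\}. $$
At $x=1-p$ these values equal $\gamma_{H_0}(p)$. Hence $q=3$, and $H=sK_3$ with $s\ge2$.

It remains to prove~\eqref{eq:triangles}. Let $H=sK_3$, $b=s-2$ and $H_0=2K_3$. We have proved the inequality in~\eqref{eq:last} when $\ed_H(p)<\gamma_H(p)$. Otherwise it follows from the identity in~\eqref{eq:last}. For the reverse inequality, add $b$ black vertices, with all new edges gray, to an optimal CRG for $H_0$. Each new vertex can receive vertices of only one triangle of $H$. An embedding of $H$ would therefore send two whole triangles into the original CRG, which is impossible. Now apply Theorem~\ref{thm:known}(3).
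\end{proof}

\section{$\forb(C_h^t)$, $p\geq1/2$}\label{sec:powers}

Let $H=C_h^t$ with $h>4t$. Here $\rho(x)=x+t$, and the $h$ blocks are the sets of $t+1$ consecutive vertices. By Lemma~\ref{lem:helly}, every clique lies in a block. So a clique meets at most $2t+1$ blocks, and it shares two or more vertices with at most $2t-1$ blocks. The graph $H$ has no induced $K_{1,3}$, because each neighborhood is a union of two cliques. It has no induced $C_4$, because a $4$-cycle lifts to $\mathbb Z$, where the two neighbors of its least vertex are adjacent.

As in~\cite{BMP}, we have
\begin{equation}\label{eq:cj}
 c_j=\left\lceil\frac h{t+1+j}\right\rceil\quad\text{for }0\le j\le t,\qquad c_j\le1\quad\text{for }j>t .
\end{equation}
Indeed, for $j\le t$, enlarge the cliques of a partition to blocks. Each uncovered interval then has at most $j$ vertices, which gives the lower bound. Alternating blocks with intervals of $j$ vertices attains it. Deleting one block leaves a $(t+1)$-colorable graph, which gives the second statement.

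\begin{proof}[Proof of Theorem~\ref{thm:powers}]
(1) Let $h=2t(t+1)$, so that $\chi(H)=t+1$ and $c_t=t+1$. The convex function $j+h/(t+1+j)$ equals $2t$ at $j=0$ and at $j=t-1$. Thus $j+c_j-1\le2t-1$ for $j<t$, whereas $t+c_t-1=2t$. It follows that $1/\gamma_H(p)=t/p+t/(1-p)$ for $p$ near $1/2$.

Form $K$ from $K(t-1,t)$ by adding two white vertices joined by a black edge, all other edges being gray. For $p>1/2$,
$$ \frac1{g_K(p)}=\frac{t-1}p+\frac t{1-p}+2>\frac tp+\frac t{1-p} . $$
It suffices to show that $H\not\mapsto K$.

An embedding must use both new vertices, since $H\not\mapsto K(t,t)$. Their preimage $P$ induces a complete bipartite graph with nonempty parts, so $|P|\le3$. Let $D_1,\dots,D_t$ be the cliques sent to the black vertices. At most $t-1$ vertices of a block $B$ go to the old white vertices, so
$$ |B\cap P|+\sum_{i=1}^t\min\{2,|B\cap D_i|\}\ge2 . $$
Sum this over all blocks. The set $P$ contributes at most $3(t+1)$, and each $D_i$ contributes at most $(2t+1)+(2t-1)=4t$. Hence $4t^2+4t=2h\le4t^2+3t+3$, which is false for $t\ge4$.

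\medskip
(2) Let $M=\max\{h/(t+1),\,t+h/(2t+1)\}$, so that $M\to\infty$ and $M\ge t$. Cut the cycle into $\lfloor h/(t+1)\rfloor$ nearly equal intervals, and color each vertex by its position in its interval. This proper coloring shows that $\chi(H)=(1+o(1))t+O(1)$. By~\eqref{eq:cj} and convexity, $j+c_j-1\le(1+o(1))M$ for all $j<\chi(H)$. The lower bound on $\ed_H(p)$ now follows from~\eqref{eq:concave}.

For the upper bound, $\ed_H(p)\le(1-p)/(c_0-1)$ accounts for the first term of $M$. For the second term, put
$$ b=\left\lceil\sqrt{h/t}\,\right\rceil,\qquad s=\left\lfloor\frac{h-2b(t+1)}{2t+1}\right\rfloor=(1+o(1))\frac h{2t+1} . $$
Let $K$ have $s$ black vertices and $t$ groups of $b$ white vertices. Edges inside a group are black, and all other edges are gray. Uniform weights show that the $g$ function of a group is at most $1-p+(2p-1)/b$. Thus $(1-p)/g_K(p)\ge s+(1-o(1))t$, and it suffices to show that $H\not\mapsto K$.

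Suppose that there is an embedding, and that exactly $j$ groups have at least two of their vertices used. The preimage of such a group is complete multipartite with at least two nonempty parts. As $H$ has no induced $K_{1,3}$, it has at most $2b$ vertices. Let $P$ be the union of these $j$ preimages.

Each of the other $t-j$ groups receives an independent set. So a block that misses the preimages of the black vertices contains at least $j+1$ vertices of $P$. There are at most $2bj(t+1)/(j+1)<2b(t+1)$ such blocks, and at most $s(2t+1)$ other blocks. The total is less than $h$, a contradiction.

Finally, suppose also that $h/t^2\to0$. Then $M=(1+o(1))t$ and $c_j\le c_0=o(t)$ for all $j$. So~\eqref{eq:gamma} gives $\gamma_H(p)=(1+o(1))p/t$, while $\ed_H(p)=(1+o(1))(1-p)/t$.
\end{proof}

\section{Conclusions}\label{sec:conc}

\subsection{Larger classes}
The word ``proper'' cannot be dropped from Theorem~\ref{thm:arc}, and the degree bound in Theorem~\ref{thm:two} cannot be raised to three. Let $H$ be obtained from $P_4$ by attaching a pendant edge at each vertex. This is an interval graph of maximum degree three, with $\chi=2$, $c_0=4$ and $c_1=2$. Two cliques that together meet all four pendant edges must be the two end edges of the $P_4$, and these are joined by an edge. Hence $H\not\mapsto K$, where $K$ is obtained from $K(1,2)$ by making the edge between the black vertices white. So $\ed_H(1/3)\le g_K(1/3)=1/5<2/9=\gamma_H(1/3)$.

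\subsection{Open problems}
We have not determined $\ed_H(p)$ exactly for all proper circular-arc graphs when $p>1/2$. Already for $H=2K_3$, this is the problem for $K_{3,3}$, in which constructions for the Zarankiewicz problem play a role~\cite{MT}. For $p\le1/2$, our two main theorems suggest a common generalization that we have not proved.

\begin{ques}
Is $\ed_H(p)=\gamma_H(p)$ for all $p\le1/2$ whenever every component of $H$ is a proper circular-arc graph?
\end{ques}

\end{document}
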